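\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{sublemma}[thm]{Sublemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\def\A{{\mathscr A}}
\def\E{{\mathscr E}}
\def\F{{\mathscr F}}
\def\U{{\mathscr U}}
\def\V{{\mathscr V}}
\def\P{{\mathscr P}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}

\title{Square compactness without measurable cardinals}
\author{Claude}
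\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 03E55, 03E35, 54D20; Secondary 54B10}
\keywords{square compact cardinal, strongly compact cardinal, filter
extension property, regular ultrafilter, Lindel\"of degree.}

\begin{abstract} We show that it is consistent, relative to a
supercompact cardinal, that there is an uncountable square compact
cardinal while there is no measurable cardinal. Hence the square
compactness of Hajnal and Juh\'asz does not imply strong compactness.
The same model answers a question of Buhagiar and D\v{z}amonja and a
question of Usuba.
\end{abstract}

\maketitle

\section{Introduction}

A topological space is called {\em $(<\kappa)$-compact} if each of its
open covers has a subcover with fewer than $\kappa$ members. The
Sorgenfrey line shows that for $\kappa=\aleph_1$ this property can be
lost on passing to the square. Hajnal and Juh\'asz \cite{HJ} studied
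in 1973 the cardinals for which this never happens. We give their
notion together with the graded version due to Buhagiar and
D\v{z}amonja \cite{BD}:

\begin{defn} An infinite cardinal $\kappa$ is {\em square compact} if
$X\times X$ is $(<\kappa)$-compact whenever $X$ is. It is {\em
$\lambda$-square compact} if this holds for the spaces $X$ of weight
at most $\lambda$.
\end{defn}

Strongly compact cardinals are square compact, and by \cite{HJ}
uncountable square compact cardinals are weakly compact. The basic
problem of the subject is to locate square compactness between these
two notions. Both ends have topological characterisations of the same
kind. An uncountable $\kappa$ is weakly compact exactly when it is
$\kappa$-square compact, by \cite[Theorem 5.1]{BD} and Marun
\cite{Marun}. It is strongly compact exactly when all products of
$(<\kappa)$-compact spaces, with any number of factors, are
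$(<\kappa)$-compact (see \cite{U2}). As far as we know, the only
uncountable cardinals that have been shown to be square compact are
the strongly compact ones.

There were reasons to expect that there are no others. Buhagiar and
D\v{z}amonja derived $\lambda$-square compactness from a local form of
strong compactness, the $\lambda$-filter extension property. They
proved the converse for $\lambda=\kappa=\kappa^{<\kappa}$ and asked
whether it always holds \cite[Problem 3.8]{BD}. A positive answer
would identify square compactness with strong compactness. Usuba
\cite{U1} proved that after adding one Cohen real, any cardinal which
bounds the Lindel\"of degrees of the squares of Lindel\"of spaces is
$\omega_1$-strongly compact, and he asked whether this is a theorem of
ZFC. In such an extension, an uncountable square compact cardinal is
at least as large as the first measurable cardinal.

We answer both questions negatively. Starting from a supercompact
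cardinal, we construct a model in which
\begin{quote}
{\em there is an uncountable square compact cardinal $\kappa$, and
there is no measurable cardinal at all}
\end{quote}
(Theorem \ref{main}). More is true in that model: every product of
fewer than $2^\kappa$ many $(<\kappa)$-compact spaces is
$(<\kappa)$-compact, with no restriction on their weight. In the
absence of measurable cardinals this bound on the number of factors is
the best possible. It also follows that square compactness can be
destroyed by adding a single Cohen real, so it does not satisfy the
analogue of the L\'evy--Solovay theorem (Corollary \ref{C:cohen}).

These results concern implications between large cardinal properties.
They do not determine the consistency strength of square compactness,
which remains open. We should also mention that \cite[Theorem
6.1(2)]{BD} asserts the consistency of the first weakly compact
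cardinal $\kappa$ being $2^\kappa$-square compact. The argument given
there passes through the $2^\kappa$-filter extension property, which
implies measurability (Observation \ref{O:meas}), so it cannot produce
a non-measurable example. We make no use of that statement.

In our model the $(<\kappa)$-complete ultrafilters needed for the
usual proof of Tychonoff's theorem do not exist, and the idea is to
exploit their absence. We arrange that all uniform ultrafilters on
$\kappa$ are highly regular. This forces every $(<\kappa)$-compact
space to have a covering property resembling that of Menger (Theorem
\ref{T:menger}). We also arrange that $\kappa$ is measurable in many
intermediate models, over which the universe is obtained by adding
Cohen subsets of $\kappa$. If an ultrafilter from a suitable
intermediate model were not good enough for Tychonoff's argument, then
the homogeneity of Cohen forcing would turn one bad open cover into
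$2^\kappa$ independent ones, contradicting the covering property
(Theorem \ref{T:product}). The forcing which provides these
ingredients is described in Section \ref{S:forcing}.

\section{Notation, conventions and observations}

All filters are proper, and products of spaces carry the Tychonoff
topology. Our positive results need no separation axioms, and the
counterexamples that we mention are regular Hausdorff spaces, so it
makes no difference whether one restricts attention to Hausdorff
spaces. Inaccessible means uncountable and strongly inaccessible, and
$\mu$ always denotes an infinite cardinal. We refer to \cite{K} for
large cardinals.

A {\em cluster point} of a filter $\F$ on a space $X$ is a point all
of whose neighbourhoods meet all members of $\F$. Taking complements
gives the following.

\begin{obs}\label{O:cluster} For regular $\kappa$, a space $X$ is
$(<\kappa)$-compact if and only if each $(<\kappa)$-complete filter on
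$X$ has a cluster point.
\end{obs}

According to \cite{BD}, $\kappa$ has the {\em $\lambda$-filter
extension property} if, given a $(<\kappa)$-complete filter on the set
$2^\lambda$ with at most $\lambda$ generators and a family $\A$ of at
most $\lambda$ subsets of $2^\lambda$, some larger
$(<\kappa)$-complete filter contains, for each $A\in\A$, either $A$ or
its complement. Regard $\kappa$ as a subset of $2^\lambda$, and apply
this to the filter generated by the final segments of $\kappa$ and to
$\A=\P(\kappa)$. We obtain:

\begin{obs}\label{O:meas} A regular uncountable $\kappa$ which has the
$\lambda$-filter extension property for some $\lambda\ge 2^\kappa$ is
measurable.
\end{obs}

An ultrafilter on $\kappa$ is {\em uniform} if all its members have
size $\kappa$. The {\em image} of an ultrafilter $\U$ under a function
$f$ is $f(\U)=\{A:f^{-1}[A]\in\U\}$. If $\U$ is an ultrafilter on
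$\kappa$, a function $f:\kappa\to\rho$ is {\em unbounded in $\rho$
modulo $\U$} if $\{\xi:f(\xi)\ge\gamma\}\in\U$ for all $\gamma<\rho$.

\begin{defn} An ultrafilter $\U$ on $\kappa$ is {\em $\mu$-regular} if
there is $k:\kappa\to[\mu]^{<\omega}$ such that $\{\xi:\eta\in
k(\xi)\}\in\U$ for every $\eta<\mu$.
\end{defn}

Equivalently, there is a sequence of $\mu$ members of $\U$ such that
each point lies in only finitely many of its terms. If an image of
$\U$ is $\mu$-regular, then so is $\U$. An ultrafilter is
$\omega$-regular if and only if it is not countably complete.

We turn to forcing, where $q\le p$ means that $q$ is stronger than
$p$. A subset $E$ of a poset $\bQ$ is {\em open} if it is downward
closed. For open $E$ let
\[
-E=\{q\in\bQ:\text{no }q'\le q\text{ belongs to }E\}.
\]
Then $E\cup -E$ is dense and open. The open sets with $E=-(-E)$ form
the complete Boolean algebra $\RO(\bQ)$, in which the complement is
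$-$ and arbitrary meets are intersections. For any open $E$ we have
$-E\in\RO(\bQ)$. These operations are absolute between transitive
models containing $\bQ$ and the sets involved. We call $\bQ$ {\em
$(<\kappa)$-distributive} if any intersection of fewer than $\kappa$
dense open sets is dense.

Consider the game in which two players build a descending sequence of
conditions of length $\alpha$, with Even moving at the even stages,
limit stages included, and starting with the trivial condition. The
poset is {\em $\alpha$-strategically closed} if Even has a strategy
which always allows her to move. A $(\theta+1)$-strategically closed
poset adds no $\theta$-sequences of ground model sets.

For a set $S$ of ordinals, $\Add(\kappa,S)$ consists of the partial
functions from $S\times\kappa$ to $2$ of size less than $\kappa$. We
use the standard theory of Easton support iterations and of lifting
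embeddings, as presented in \cite{Cu}. In particular, $j:V\to M$ lifts
to $j:V[G]\to M[H]$ whenever $H$ is generic over $M$ for the image
poset and $j[G]\subseteq H$. Also, if $M$ is closed under
$\theta$-sequences and $G$ is generic over $V$ for a
$\theta^+$-c.c.\ poset lying in $M$, then $M[G]$ is closed under
$\theta$-sequences in $V[G]$.

\section{Regular Ultrafilters and Open Covers}\label{S:regular}

We shall need the following strong failure of measurability.

\begin{defn} A regular uncountable cardinal $\kappa$ has the {\em
regularity property} if every uniform ultrafilter on $\kappa$ is
$\mu$-regular for all $\mu<\kappa$.
\end{defn}

This section contains two theorems of ZFC. The first describes the
effect of this property on $(<\kappa)$-compact spaces, and the second
gives a way of obtaining it. The device of using one index for each
function on $\kappa$, in the next proof, is familiar from the study of
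the Lindel\"of degree of powers of $\omega$. See \cite[Section 3]{U2},
where it is credited to Gorelic.

\begin{thm}\label{T:menger} Suppose that $\kappa$ is regular,
$\mu<\kappa$, and every uniform ultrafilter on $\kappa$ is
$\mu$-regular. Let $X$ be $(<\kappa)$-compact, let $|I|=2^\kappa$, and
for $\alpha\in I$ let $\langle O^\alpha_\eta:\eta<\mu\rangle$ be an
open cover of $X$. Then there are $a\in[I]^{<\kappa}$ and finite sets
$s_\alpha\subseteq\mu$, for $\alpha\in a$, such that
\[
X=\bigcup_{\alpha\in a}\ \bigcup_{\eta\in s_\alpha}O^\alpha_\eta .
\]
\end{thm}

\begin{proof} Suppose not. List all functions from $\kappa$ to
$[\mu]^{<\omega}$ as $\langle k_\alpha:\alpha\in I\rangle$. For each
$\xi<\kappa$, any fewer than $\kappa$ of the sets
\[
X\setminus\bigcup_{\eta\in k_\alpha(\xi)}O^\alpha_\eta
\qquad(\alpha\in I)
\]
have a common point, so these sets generate a $(<\kappa)$-complete
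filter $\F_\xi$. Let $\F$ consist of the sets which belong to $\F_\xi$
for all large enough $\xi<\kappa$. As $\kappa$ is regular, $\F$ is a
$(<\kappa)$-complete filter, so it has a cluster point $x$. For
$\alpha\in I$ choose $\eta_\alpha$ with $x\in O^\alpha_{\eta_\alpha}$
and put
\[
A_\alpha=\{\xi<\kappa:\eta_\alpha\notin k_\alpha(\xi)\}.
\]

Let $a\subseteq I$ be finite and nonempty. The set
$O=\bigcap_{\alpha\in a}O^\alpha_{\eta_\alpha}$ is a neighbourhood of
$x$, so $X\setminus O\notin\F$. Hence $X\setminus O\notin\F_\xi$ for
unboundedly many $\xi$. Every such $\xi$ lies in $\bigcap_{\alpha\in
a}A_\alpha$, since if $\eta_\alpha\in k_\alpha(\xi)$ for some
$\alpha\in a$, then $X\setminus O$ contains a generator of $\F_\xi$.

It follows that some uniform ultrafilter $\U$ on $\kappa$ contains
every $A_\alpha$. One of the functions $k_\alpha$ witnesses that $\U$
is $\mu$-regular. For this $\alpha$ we have $\kappa\setminus
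A_\alpha\in\U$, a contradiction.
\end{proof}

\begin{thm}\label{T:regular} Suppose that $\kappa$ is inaccessible and
that
\begin{enumerate}[{\rm (1)}]
\item the set $S$ of inaccessible cardinals below $\kappa$ with the
regularity property is stationary;
\item $2^\gamma=\gamma^+$ for every Mahlo cardinal $\gamma<\kappa$;
\item $2^\kappa>\kappa^+$.
\end{enumerate}
Then $\kappa$ has the regularity property.
\end{thm}

The proof uses two lemmas. In both, $\kappa$ and $S$ are as in the
theorem, $\mu<\kappa$, and $\U$ is a uniform ultrafilter on $\kappa$
which is not $\mu$-regular.

\begin{lemma}\label{L:indec} Let $\rho\in S$ and $\rho>\mu$.
\begin{enumerate}[{\rm (1)}]
\item No $f:\kappa\to\rho$ is unbounded in $\rho$ modulo $\U$.
\item If $A_\beta\in\U$ for $\beta<\rho$, then some $\xi$ belongs to
$A_\beta$ for $\rho$ many $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof} If (1) failed for $f$, then $f(\U)$ would be a uniform
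ultrafilter on $\rho$ which is not $\mu$-regular. If (2) failed, then
$f(\xi)=\sup\{\beta<\rho:\xi\in A_\beta\}$ would contradict (1).
\end{proof}

The next lemma is a special case of a theorem of Kanamori
\cite{Kanamori}. Lemma \ref{L:indec} makes the argument short, so we
include it.

\begin{lemma}\label{L:least} Some image $\V$ of $\U$ is a uniform
ultrafilter on $\kappa$ which is {\em weakly normal}: every function
which is regressive on a set in $\V$ is bounded below $\kappa$ on a
set in $\V$.
\end{lemma}

\begin{proof} Here ``unbounded'' will mean unbounded in $\kappa$
modulo $\U$. It suffices to find an unbounded $f:\kappa\to\kappa$ such
that no unbounded function is smaller than $f$ on a set in $\U$, for
then $\V=f(\U)$ is as required. Suppose that there is no such $f$. We
define unbounded functions $f_\alpha$ for $\alpha<\mu$, starting with
$f_0(\xi)=\xi$.

Let $0<\alpha<\mu$. For $\gamma\le\xi<\kappa$ put
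\[
m^\alpha_\gamma(\xi)=\min\{f_\beta(\xi):\beta<\alpha,\
f_\beta(\xi)\ge\gamma\},
\]
and let $m^\alpha_\gamma(\xi)=0$ for $\xi<\gamma$. We claim that some
$m^\alpha_\gamma$ is unbounded. Otherwise, for each $\gamma<\kappa$
there is $\gamma'\in(\gamma,\kappa)$ such that
\[
\{\xi:(\exists\beta<\alpha)\ \gamma\le f_\beta(\xi)<\gamma'\}\in\U .
\]
Take $\rho\in S$ above $\mu$ and $\rho$ many pairwise disjoint
intervals of the form $[\gamma,\gamma')$. Each $\xi$ belongs to the
displayed set for at most $|\alpha|<\rho$ of these intervals, contrary
to Lemma \ref{L:indec}(2). So we can choose $\gamma_\alpha$ such that
$m^\alpha_{\gamma_\alpha}$ is unbounded, and then an unbounded
$f_\alpha$ which is smaller than $m^\alpha_{\gamma_\alpha}$ on a set
in $\U$.

Let $\gamma^*=\sup_{0<\alpha<\mu}\gamma_\alpha<\kappa$, and for
$0<\alpha<\mu$ let
\[
B_\alpha=\{\xi\ge\gamma^*:\gamma^*\le
f_\alpha(\xi)<m^\alpha_{\gamma_\alpha}(\xi)\}\in\U .
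\]
If $\beta<\alpha$ and $\xi\in B_\beta\cap B_\alpha$, then
$f_\beta(\xi)\ge\gamma_\alpha$, and so
$f_\alpha(\xi)<m^\alpha_{\gamma_\alpha}(\xi)\le f_\beta(\xi)$.
Therefore each $\xi$ lies in $B_\alpha$ for only finitely many
$\alpha$. Thus $\U$ is $\mu$-regular, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:regular}] Suppose that a uniform
ultrafilter $\U$ on $\kappa$ is not $\mu$-regular, where $\mu<\kappa$.
By Lemma \ref{L:least} we may assume that $\U$ is weakly normal. Then
$\U$ contains the set of limit ordinals, since the predecessor
function is regressive and injective. There are two cases.

\smallskip
{\em Case 1: $\U$ contains the set $L$ of limit ordinals which are not
Mahlo cardinals.} Each $\xi\in L$ has a closed unbounded subset
$C_\xi$ with no inaccessible elements. (If $\cf(\xi)<\xi$, take one of
order type $\cf(\xi)$ which lies above $\cf(\xi)$ and whose isolated
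points are successor ordinals.) For $\gamma<\kappa$, the function
$\xi\mapsto\min(C_\xi\setminus\gamma)$ is regressive on
$L\setminus(\gamma+1)$, so there is $e(\gamma)<\kappa$ with
\[
\{\xi\in L:C_\xi\cap[\gamma,e(\gamma))\ne\emptyset\}\in\U .
\]
Choose $\rho\in S$ above $\mu$ and closed under $e$. For $\xi\in L$
above $\rho$ we have $\rho\notin C_\xi$, and hence
$f(\xi)=\sup(C_\xi\cap\rho)<\rho$. Let $f$ be $0$ elsewhere. By the
choice of $\rho$, the function $f$ is unbounded in $\rho$ modulo $\U$,
which contradicts Lemma \ref{L:indec}(1).

\smallskip
{\em Case 2: $\U$ contains the set of Mahlo cardinals.} We argue in
the manner of Benda and Ketonen \cite{BK}. For each Mahlo $\xi<\kappa$
fix a well-ordering $<_\xi$ of $\P(\xi)$ of type $\xi^+$. For
$x,y\subseteq\kappa$ let $x\prec y$ if the set
\[
D_{x,y}=\{\xi:\xi\text{ is Mahlo and }x\cap\xi<_\xi y\cap\xi\}
\]
is in $\U$. Since $\U$ is uniform, $\prec$ is a linear ordering of
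$\P(\kappa)$. As $2^\kappa>\kappa^+$, some $y$ has at least
$\kappa^+$ predecessors. For Mahlo $\xi$, fix an injection $e_\xi$
from the set of $<_\xi$-predecessors of $y\cap\xi$ into $\xi$. If
$x\prec y$, then $\xi\mapsto e_\xi(x\cap\xi)$ is regressive on
$D_{x,y}$, so for some $\gamma_x<\kappa$,
\[
A_x=\{\xi\in D_{x,y}:e_\xi(x\cap\xi)<\gamma_x\}\in\U .
\]
There is a $\gamma$ which equals $\gamma_x$ for at least $\kappa^+$
many $x$. Take $\rho\in S$ above $\mu$ and $\gamma$, and a set $Y$ of
$\rho$ many such $x$. Choose $\zeta<\kappa$ so that the sets
$x\cap\zeta$, for $x\in Y$, are distinct. Since the maps $e_\xi$ are
injective, each $\xi$ lies in $A_x\setminus\zeta$ for at most
$|\gamma|$ many $x\in Y$. This contradicts Lemma \ref{L:indec}(2).
\end{proof}

\section{Products in Cohen Extensions}\label{S:product}

Our substitute for strong compactness is its Boolean-valued version.

\begin{defn} Let $\bQ$ be a poset. We say that $\kappa$ has the {\em
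$\bQ$-valued extension property} if for every $(<\kappa)$-complete
filter $\F$ on any set $X$ there is a Boolean homomorphism
$h:\P(X)\to\RO(\bQ)$ which preserves intersections of fewer than
$\kappa$ sets and satisfies $h(A)=\bQ$ for all $A\in\F$.
\end{defn}

For a one-element poset this is strong compactness. The purpose of
this section is to prove the following theorem.

\begin{thm}\label{T:product} Suppose that $\kappa$ is inaccessible,
$2^\kappa=\kappa^+$, and $\bQ$ is a poset of size at most $\kappa$.
Let $g$ be $\Add(\kappa,\kappa^{++})$-generic over $V$, and write
$g_S=g\cap\Add(\kappa,S)$ for $S\subseteq\kappa^{++}$. Assume that
\begin{enumerate}[{\rm (A)}]
\item in $V[g]$, $\kappa$ has the regularity property;
\item in $V[g]$, $\kappa$ has the $\bQ$-valued extension property;
\item for $\kappa^+\le\delta<\kappa^{++}$, it holds in $V[g_\delta]$
that $\bQ$ is $(<\kappa)$-distributive and that $\RO(\bQ)$ carries a
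$(<\kappa)$-complete ultrafilter.
\end{enumerate}
Then in $V[g]$ every product of at most $\kappa^+$ many
$(<\kappa)$-compact spaces is $(<\kappa)$-compact.
\end{thm}

The general plan, to combine a Menger-type property with reflection to
an intermediate model, has an analogue in Zdomskyy's work on products
of Menger spaces in the Miller model \cite{Z}.

We fix some notation for the rest of the section. We may assume that
the underlying set of $\bQ$ is a subset of $\kappa$. Put
$\lambda=\kappa^{++}$ and $\bC_S=\Add(\kappa,S)$, and let $r\rest S$
denote the restriction of a condition $r$ to $S\times\kappa$. The
poset $\bC_\lambda$ is $\kappa^+$-c.c., it adds no sequences of ground
model sets of length less than $\kappa$, and it forces
$2^\kappa=\lambda$.

In $V[g]$, let $X=\prod_{i<\kappa^+}X_i$ be a product of
$(<\kappa)$-compact spaces, with projections $\pi_i$. (Shorter
products can be padded with one-point spaces.) Let $\F$ be a
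$(<\kappa)$-complete filter on $X$. We have to find a cluster point of
$\F$. Let $h:\P(X)\to\RO(\bQ)$ be given by (B). If $\mu<\kappa$, the
{\em trace} of an open cover $\langle O_\eta:\eta<\mu\rangle$ of $X_i$
is the sequence $e=\langle e_s:s\in[\mu]^{<\omega}\rangle$, where
\[
e_s=h\Bigl(\pi_i^{-1}\Bigl[X_i\setminus\bigcup_{\eta\in
s}O_\eta\Bigr]\Bigr).
\]
We identify $e$ with a subset of $[\mu]^{<\omega}\times\bQ$. Thus
traces have size at most $\kappa$, however large the spaces are. Let
$\E(i,\mu)$ be the set of traces of all open covers of $X_i$ indexed
by $\mu$, and let $\dot\E\in V$ be a name for the function $\E$.

In $V$, take a large regular $\chi$ and $N\prec H(\chi)$ of size
$\kappa^+$, closed under $\kappa$-sequences, with
$H(\kappa^+)\subseteq N$ and $\lambda,\dot\E\in N$. This is possible
because $2^\kappa=\kappa^+$. Then $\delta=N\cap\lambda$ is an ordinal
and $\kappa^+\le\delta<\lambda$. By (C), fix $\U\in V[g_\delta]$ which
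is, in that model, a $(<\kappa)$-complete ultrafilter on $\RO(\bQ)$.

\begin{lemma}\label{L:key} For all $i<\kappa^+$, $\mu<\kappa$ and
$e\in\E(i,\mu)$, there are $s\in[\mu]^{<\omega}$ and $b\in\U$ such
that $e_s\cap b=\emptyset$.
\end{lemma}

\begin{proof} Suppose that $e\in\E(i,\mu)$ is a counterexample. Choose
a nice name $\dot e$ for $e$ and $r\in g$ with
\begin{equation}\label{E:trace}
r\Vdash\dot e\in\dot\E(i,\mu).
\end{equation}
By the chain condition there is $S\subseteq\lambda$ in $V$, of size at
most $\kappa$, such that $r\in\bC_S$ and $\dot e$ is a $\bC_S$-name.
Put $R=S\cap\delta$ and $J=S\setminus\delta$. In $V[g_\delta]$ we can
partially evaluate $\dot e$ by $g_R$ and regard it as a $\bC_J$-name.
Strengthening $r$ by a condition in $g_J$, we may assume that in
$V[g_\delta]$,
\begin{equation}\label{E:positive}
r\rest J\Vdash_{\bC_J}\text{``every $\dot e_s$ is open and meets
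every member of $\check\U$''}.
\end{equation}

We now make many copies of the pair $(r,\dot e)$, working in $V$. Let
$\sigma:\varepsilon\to S$ be the increasing enumeration of $S$ and let
$\varepsilon_0$ be the order type of $R$. An increasing map
$\tau:\varepsilon\to\lambda$ induces an isomorphism from
$\bC_\varepsilon$ onto $\bC_{\tau[\varepsilon]}$, and hence a map on
names, both of which we denote by $\tau$. Let $\bar r$ and $\bar e$ be
such that $\sigma(\bar r)=r$ and $\sigma(\bar e)=\dot e$. Call $\tau$
{\em good} if
\[
\tau\rest\varepsilon_0=\sigma\rest\varepsilon_0
\quad\text{and}\quad
\tau(\bar r)\Vdash_{\bC_\lambda}\tau(\bar e)\in\dot\E(i,\mu).
\]
All parameters in this definition belong to $N$. Indeed,
$\varepsilon,\varepsilon_0,\bar r,\bar e,i,\mu\in H(\kappa^+)$, while
$\sigma\rest\varepsilon_0\in N$ by the closure of $N$. So $N$ contains
the set $Z$ of those $\beta<\lambda$ for which some good $\tau$ maps
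$[\varepsilon_0,\varepsilon)$ into $[\beta,\lambda)$. By
\eqref{E:trace}, $\sigma$ is good, and it shows that
$N\cap\lambda\subseteq Z$. By elementarity, $Z=\lambda$.

We can therefore choose recursively good maps $\tau_\alpha$, for
$\alpha<\lambda$, such that the sets
$J_\alpha=\{\tau_\alpha(\zeta):\varepsilon_0\le\zeta<\varepsilon\}$
are pairwise disjoint subsets of $[\delta,\lambda)$. (The case in
which they are all empty is allowed.) Put $r^\alpha=\tau_\alpha(\bar
r)$ and $\dot e^\alpha=\tau_\alpha(\bar e)$. The order isomorphism
from $S$ onto $R\cup J_\alpha$ fixes $R$ pointwise and carries
$(r,\dot e)$ to $(r^\alpha,\dot e^\alpha)$. Hence $r^\alpha\rest
R=r\rest R\in g$, and \eqref{E:positive} gives that in $V[g_\delta]$,
\begin{equation}\label{E:copies}
r^\alpha\rest J_\alpha\Vdash_{\bC_{J_\alpha}}\text{``every $\dot
e^\alpha_s$ is open and meets every member of $\check\U$''}.
\end{equation}

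A condition can involve coordinates from fewer than $\kappa$ of the
sets $J_\alpha$. So, by genericity,
$I=\{\alpha<\lambda:r^\alpha\in g\}$ is unbounded in $\lambda$. For
$\alpha\in I$ the value $e^\alpha$ of $\dot e^\alpha$ belongs to
$\E(i,\mu)$, since $\tau_\alpha$ is good. These traces are independent
in the following sense.

\begin{sublemma}\label{S:indep} If $a\subseteq I$, $0<|a|<\kappa$, and
$s_\alpha\in[\mu]^{<\omega}$ for $\alpha\in a$, then
$\bigcap_{\alpha\in a}e^\alpha_{s_\alpha}\ne\emptyset$.
\end{sublemma}

\begin{proof} The sequence $\langle s_\alpha:\alpha\in a\rangle$ is in
$V$, and $r^*=\bigcup_{\alpha\in a}r^\alpha\rest J_\alpha$ belongs to
$g_{[\delta,\lambda)}$. Work in $V[g_\delta]$. It suffices to show
that each $t\le r^*$ in $\bC_{[\delta,\lambda)}$ has an extension
forcing that the intersection is nonempty. For $\alpha\in a$ let
\[
E_\alpha=\{q\in\bQ:\text{some }t'\le t\rest J_\alpha\text{ in
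}\bC_{J_\alpha}\text{ forces }q\in\dot e^\alpha_{s_\alpha}\}.
\]
By \eqref{E:copies}, $E_\alpha$ is open. The condition $t\rest
J_\alpha$ forces that $\dot e^\alpha_{s_\alpha}$ is contained in
$E_\alpha$, and hence is disjoint from $-E_\alpha$. So
\eqref{E:copies} also gives $-E_\alpha\notin\U$, that is,
$-(-E_\alpha)\in\U$.

As $\U$ is $(<\kappa)$-complete, the open set $\bigcap_{\alpha\in
a}-(-E_\alpha)$ is nonempty. By distributivity it has an element $q$
which lies in all the dense open sets $E_\alpha\cup-E_\alpha$. Then
$q\in E_\alpha$ for each $\alpha\in a$, and we choose
$t_\alpha\in\bC_{J_\alpha}$ witnessing this. The sets $J_\alpha$ are
pairwise disjoint, so $t\cup\bigcup_{\alpha\in a}t_\alpha$ is a
condition. It forces $q\in\bigcap_{\alpha\in a}\dot
e^\alpha_{s_\alpha}$.
\end{proof}

Return to $V[g]$, where $|I|=2^\kappa$. For $\alpha\in I$ choose an
open cover $\langle O^\alpha_\eta:\eta<\mu\rangle$ of $X_i$ with trace
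$e^\alpha$. By (A) and Theorem \ref{T:menger} there are
$a\in[I]^{<\kappa}$ and finite sets $s_\alpha$ such that
$X_i=\bigcup_{\alpha\in a}\bigcup_{\eta\in s_\alpha}O^\alpha_\eta$.
Since $h$ preserves intersections of fewer than $\kappa$ sets,
\[
\bigcap_{\alpha\in a}e^\alpha_{s_\alpha}=h(\emptyset)=\emptyset,
\]
which contradicts Sublemma \ref{S:indep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:product}] In $V[g]$, the family
\[
\{A\subseteq X:h(A)\supseteq b\text{ for some }b\in\U\}
\]
is a filter containing $\F$. Extend it to an ultrafilter $\V$ on $X$,
which need not have any degree of completeness. We claim that
$\pi_i(\V)$ converges for each $i<\kappa^+$.

If it does not, then $X_i$ is covered by open sets $O$ with
$\pi_i^{-1}[O]\notin\V$. Since $X_i$ is $(<\kappa)$-compact, there is
a cover $\langle O_\eta:\eta<\mu\rangle$ by such sets with
$\mu<\kappa$, where repetitions are allowed. Let $e$ be its trace, and
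take $s$ and $b$ from Lemma \ref{L:key}. Then
\[
b\subseteq -e_s=h\Bigl(\bigcup_{\eta\in s}\pi_i^{-1}[O_\eta]\Bigr),
\]
so the finite union $\bigcup_{\eta\in s}\pi_i^{-1}[O_\eta]$ belongs to
$\V$. This is impossible, as none of its terms does.

Hence $\V$ converges in $X$, and any limit of $\V$ is a cluster point
of $\F$. By Observation \ref{O:cluster}, $X$ is $(<\kappa)$-compact.
\end{proof}

\section{The Forcing Construction}\label{S:forcing}

We now show that the hypotheses of Theorem \ref{T:product} are
consistent.

\begin{thm}\label{T:model} Assume GCH, and suppose that $\kappa$ is
supercompact and that there is no inaccessible cardinal above
$\kappa$. Then there is a forcing extension $V[G]$, in which $\kappa$
is inaccessible and $2^\kappa=\kappa^+$, and a poset $\bQ\in V[G]$ of
size $\kappa$, with the following property. If $g$ is
$\Add(\kappa,\kappa^{++})$-generic over $V[G]$, then {\rm (A)}, {\rm
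(B)} and {\rm (C)} of Theorem \ref{T:product} hold with $V[G]$ as the
ground model, and $V[G][g]$ has no measurable cardinals.
\end{thm}

Adding $\gamma^+$ Cohen subsets to cardinals $\gamma<\kappa$ and then
$\kappa^{++}$ to $\kappa$ is a pattern used for weakly measurable
cardinals by Schanker \cite{Schanker} and by Cody, Gitik, Hamkins and
Schanker \cite{Codyetal}. The idea of recovering lost embeddings by
further forcing goes back to Kunen \cite{Kunen}. Besides Cohen
forcing, we use two posets defined at an inaccessible cardinal
$\gamma$.

The first is the usual poset for destroying Mahloness. Let
$\bQ_\gamma$ consist of the nonempty closed bounded subsets of
$\gamma$ with no inaccessible elements, ordered by end-extension. It
has size $\gamma$ and adds a closed unbounded subset of $\gamma$
disjoint from the inaccessibles. An ordinal above $\nu$ of cofinality
at most $\nu$ is not inaccessible, which gives the following.

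\begin{obs}\label{O:closed} For each infinite $\nu<\gamma$, the
conditions of $\bQ_\gamma$ with maximum above $\nu$ form a dense open
set in which descending sequences of length at most $\nu$ have lower
bounds. So $\bQ_\gamma$ is $(\nu+1)$-strategically closed for all
$\nu<\gamma$, and it is $(<\gamma)$-distributive.
\end{obs}

The second is a variant of the forcing for adding an indexed square
sequence, as in Lambie-Hanson \cite[Section 7]{LH}.

\begin{defn} A condition in $\bT_\gamma$ is a matrix $t=\langle
C_{\beta,i}:\beta\le\beta^t,\ i<\gamma\rangle$, where $\beta^t<\gamma$
is called the {\em top} of $t$, such that for $\beta\le\beta^t$ and
$i<\gamma$:
\begin{enumerate}[{\rm (T1)}]
\item $C_{\beta,i}$ is a closed subset of $\beta$, possibly bounded or
empty;
\item if $\alpha\in C_{\beta,i}$, then
$C_{\alpha,i}=C_{\beta,i}\cap\alpha$;
\item if $\alpha<\beta$, then
$d(\alpha,\beta)=\{i'<\gamma:\alpha\notin C_{\beta,i'}\}$ is finite.
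\end{enumerate}
The conditions are ordered by extension.
\end{defn}

A condition is determined by its function $d$, so
$|\bT_\gamma|=\gamma$.

\begin{lemma}\label{L:trees} The poset $\bT_\gamma$ is
$\gamma$-strategically closed, and it forces that $\gamma$ has the
regularity property.
\end{lemma}

\begin{proof} Even plays so that the tops of her moves increase
strictly and $d(\alpha,\alpha')=\emptyset$ for any two of them.
Suppose that her last move had top $\alpha$ and that her opponent has
replied with a condition with top $\beta$. She adds the row
\[
C_{\beta+1,i}=\begin{cases}
C_{\beta,i}\cup\{\beta\}&\text{if $\alpha\in C_{\beta,i}\cup\{\beta\}$,}\\
C_{\alpha,i}\cup\{\alpha\}&\text{otherwise.}
\end{cases}
\]
The second case occurs for only finitely many $i$, so the result is a
condition. In both cases $C_{\beta+1,i}\supseteq
C_{\alpha,i}\cup\{\alpha\}$, which contains all her earlier tops. At a
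limit stage let $\beta$ be the supremum of her tops, and let
$C_{\beta,i}$ be the union of the sets $C_{\alpha,i}$ as $\alpha$
ranges over them. Then $C_{\beta,i}\cap\alpha=C_{\alpha,i}$ and
$\alpha\in C_{\beta,i}$ for each such $\alpha$ and all $i$. Hence
adding this row to the union of the previous moves gives a condition
of the required kind. This proves strategic closure. In particular
$\gamma$ remains inaccessible, and the generic object is a matrix
$\langle C_{\beta,i}:\beta,i<\gamma\rangle$ satisfying (T1)--(T3).

We claim that in the extension there are no $i<\gamma$ and closed
unbounded $B\subseteq\gamma$ such that
\begin{equation}\label{E:thread}
B\cap\beta=C_{\beta,i}\quad\text{for all }\beta\in B .
\end{equation}
Suppose that $t$ forces this of $i$ and $\dot B$. Play $\omega$ rounds
against the above strategy, each time choosing a condition below $t$
which forces into $\dot B$ some specific ordinal lying between the
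previous top and its own top. Let $\beta$ be the supremum of the tops.
Take Even's move at stage $\omega$, and replace the single set
$C_{\beta,i}$ in it by $\emptyset$. This is still a condition below
all the earlier moves. It forces that $\dot B\cap\beta$ is unbounded
in $\beta$, and hence that $\beta\in\dot B$, which contradicts
\eqref{E:thread}.

Finally, suppose that in the extension $\U$ is a uniform ultrafilter
on $\gamma$ which is not $\mu$-regular, where $\mu<\gamma$. For
$\alpha<\gamma$, the function $\beta\mapsto d(\alpha,\beta)\cap\mu$,
defined for $\beta>\alpha$, does not witness $\mu$-regularity. So
there is $i_\alpha<\mu$ with
\[
\{\beta:\alpha\in C_{\beta,i_\alpha}\}\in\U .
\]
Fix $i$ and an unbounded $I\subseteq\gamma$ such that $i_\alpha=i$ for
$\alpha\in I$. If $\alpha<\alpha'$ are in $I$, then some $C_{\beta,i}$
contains both, and so $\alpha\in C_{\alpha',i}$ by (T2). It follows
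from (T1) and (T2) that $B=\bigcup_{\alpha\in I}C_{\alpha,i}$ is
closed, unbounded and satisfies \eqref{E:thread}, a contradiction.
\end{proof}

For the rest of this section $V$ and $\kappa$ are as in Theorem
\ref{T:model}. Let $\bP=\bP_\kappa$ be the Easton support iteration of
length $\kappa$ which is nontrivial only at inaccessible stages
$\gamma$, where it uses the following poset, as computed in
$V^{\bP_\gamma}$:
\begin{itemize}
\item $\bT_\gamma$, if $\gamma$ is not Mahlo in $V$;
\item $\Add(\gamma,\gamma^+)$, if $\gamma$ is Mahlo but not measurable
in $V$;
\item $\Add(\gamma,\gamma^{++})\times\bQ_\gamma$, if $\gamma$ is
measurable in $V$.
\end{itemize}
Let $G$ be $\bP$-generic. In $V[G]$ put $\bC=\Add(\kappa,\kappa^{++})$
and $\bQ=\bQ_\kappa$. Let $g$ be $\bC$-generic over $V[G]$, and let
$W=V[G][g]$. Note that we do not force with $\bQ$.

The forcing at stage $\gamma$ is $(\theta+1)$-strategically closed for
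all $\theta<\gamma$, so the usual analysis of Easton support
iterations applies (see \cite[Section 7]{Cu}). If $\nu<\kappa$ and
$\nu^*$ is the first inaccessible above $\nu$, then
$|\bP_{\nu+1}|<\nu^*$, and the part of $\bP*\dot\bC$ after stage $\nu$
is forced to be $(\theta+1)$-strategically closed for all
$\theta<\nu^*$. Consequently $V$, $W$ and the models between them have
the same inaccessible cardinals. Moreover, $|\bP_\gamma|\le\gamma$ for
inaccessible $\gamma\le\kappa$, and $\bP$ is $\kappa$-c.c. Hence
$2^\kappa=\kappa^+$ in $V[G]$, and $2^\kappa=\kappa^{++}$ in $W$.
Since $\bC$ adds no bounded subsets of $\kappa$, the definition of
$\bQ_\kappa$ gives $\bQ$ in every model between $V[G]$ and $W$.

\begin{lemma}\label{L:A} In $W$, $\kappa$ has the regularity property
and there are no measurable cardinals.
\end{lemma}

\begin{proof} We check the hypotheses of Theorem \ref{T:regular} in
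$W$, of which (3) has already been noted. In $V$, the set $S_0$ of
inaccessible non-Mahlo cardinals below $\kappa$ is stationary, since
it contains the first inaccessible limit point of any closed unbounded
set. It remains stationary in $W$, because $\bP$ is $\kappa$-c.c.\ and
$\bC$ is $(<\kappa)$-closed. Each $\gamma\in S_0$ has the regularity
property after stage $\gamma$ by Lemma \ref{L:trees}, and the later
forcing adds no subsets of $\gamma$ or of $\P(\gamma)$. This gives
(1).

Let $\gamma<\kappa$ be Mahlo in $W$. Then $\gamma$ is Mahlo in $V$. It
is not measurable in $V$, as otherwise we would have forced with
$\bQ_\gamma$. So the forcing at stage $\gamma$ was
$\Add(\gamma,\gamma^+)$. By GCH in $V$ and $|\bP_\gamma|\le\gamma$, we
have $2^\gamma=\gamma^+$ after this stage, and therefore in $W$. This
gives (2), and so $\kappa$ has the regularity property. In particular
$\kappa$ is not measurable.

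There are no inaccessibles above $\kappa$. Below $\kappa$ we use the
following theorem of Hamkins \cite{Ham}: if a forcing factors as a
nontrivial poset of size less than $\nu$ followed by a
$(\nu+1)$-strategically closed one, then every cardinal above $\nu$
which is measurable in the extension is measurable in the ground
model. It applies to $\bP*\dot\bC$ with $\nu=\gamma_0^+$, where
$\gamma_0$ is the first inaccessible. Thus a cardinal $\gamma<\kappa$
which is measurable in $W$ would be measurable in $V$. We have just
seen that such a cardinal is not even Mahlo in $W$.
\end{proof}

\begin{lemma}\label{L:B} In $W$, $\kappa$ has the $\bQ$-valued
extension property.
\end{lemma}

\begin{proof} In $W$, let $\F$ be a $(<\kappa)$-complete filter on a
set $X$, and let $\theta\ge\kappa^{++}$ be a regular cardinal with
$|\P(X)|\le\theta$. In $V$, take $j:V\to M$ with critical point
$\kappa$, $j(\kappa)>\theta$ and ${}^\theta M\subseteq M$. In $M$, the
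cardinal $\kappa$ is measurable and there are no inaccessibles in
$(\kappa,\theta]$. Hence
\[
j(\bP*\dot\bC)\cong\bP*(\dot\bC\times\dot\bQ)*\dot{\mathbb R},
\]
where $\dot{\mathbb R}$, the rest of $j(\bP)$ followed by
$j(\dot\bC)$, is forced over $M$ to be $(\theta+1)$-strategically
closed.

Let $c$ be any $\bQ$-generic filter over $W$. The poset
$\bP*(\dot\bC\times\dot\bQ)$ is $\theta^+$-c.c., so $M[G][g][c]$ is
closed under $\theta$-sequences in $W[c]$. Therefore $\mathbb R$ is
$(\theta+1)$-strategically closed in $W[c]$. Define
\[
m(j(\alpha),\xi)=\Bigl(\bigcup g\Bigr)(\alpha,\xi)
\qquad(\alpha<\kappa^{++},\ \xi<\kappa).
\]
The function $m$ belongs to $M[G][g]$ and has size less than
$j(\kappa)$ there, so it is forced to be a condition in $j(\dot\bC)$.
Force with $\mathbb R$ over $W[c]$, below $m$. The generic for the
rest of $j(\bP)$ lets us lift $j$ to $V[G]$. Since $m$ extends $j(r)$
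for every $r\in g$, we can then lift it to $j:W\to M^*$, where $M^*$
is the resulting extension of $M$.

If $\varphi\in W$ maps $\theta$ onto $\F$, then
$j[\F]=j(\varphi)[j[\theta]]$. So in $M^*$ this is a subfamily of
$j(\F)$ of size less than $j(\kappa)$, and there is $x\in\bigcap
j[\F]$. Let
\[
\V=\{A\in\P(X)^W:x\in j(A)\}.
\]
This is an ultrafilter on the algebra $\P(X)^W$. It contains $\F$ and
is closed under intersections of sequences from $W$ of length less
than $\kappa$. As $\mathbb R$ adds no $\theta$-sequences, $\V\in
W[c]$.

Since $c$ was arbitrary, there is in $W$ a $\bQ$-name $\dot\V$ which
every condition forces to have these properties. Then
$h(A)=\{q\in\bQ:q\Vdash\check A\in\dot\V\}$ is the required
homomorphism.
\end{proof}

\begin{lemma}\label{L:C} Let $\kappa^+\le\delta<\kappa^{++}$. In
$V[G][g_\delta]$, the cardinal $\kappa$ is measurable and $\RO(\bQ)$
carries a $(<\kappa)$-complete ultrafilter.
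\end{lemma}

\begin{proof} Rearranging coordinates, write
$V'=V[G][g_\delta]=V[G][g']$, where $g'$ is generic for
$\Add(\kappa,\kappa^+)$. In $V'$ we have $2^\kappa=\kappa^+$. Let
$j:V\to M$ be the ultrapower by a normal measure on $\kappa$ of
Mitchell order $0$, so that $\kappa$ is Mahlo but not measurable in
$M$. By GCH, $|j(\kappa^+)|=\kappa^+$, and we have $j(\kappa^+)=\sup
j[\kappa^+]$. We lift $j$ inside $V'$ by a standard argument (compare
\cite[Section 4]{Codyetal}).

At stage $\kappa$, the iteration $j(\bP)$ uses
$\Add(\kappa,\kappa^+)$, and $M[G][g']$ is closed under
$\kappa$-sequences in $V'$. In $M[G][g']$ the rest of $j(\bP)$ is
$\kappa^+$-strategically closed and has at most $j(\kappa^+)$ dense
subsets. Playing against Even's strategy, we build in $V'$ a
descending sequence of length $\kappa^+$ which meets all of them. This
gives a lifting $j:V[G]\to M^*$, where $M^*$ is closed under
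$\kappa$-sequences in $V'$.

For $\beta\le\kappa^+$ write $\mathbb D_\beta=j(\Add(\kappa,\beta))$.
For $\beta<\kappa^+$, the function $m_\beta=\bigcup j[g'_\beta]$ has
size at most $\kappa$, so it is a condition in $\mathbb D_\beta$.
Moreover $m_{\beta'}\rest j(\beta)=m_\beta$ for $\beta\le\beta'$. The
maximal antichains of $\mathbb D_{\kappa^+}$ lying in $M^*$ can be
listed in $V'$ as $\langle A_\zeta:\zeta<\kappa^+\rangle$. By the
chain condition and the continuity of $j$ at $\kappa^+$, there is an
increasing sequence $\langle\beta_\zeta:\zeta<\kappa^+\rangle$ in
$\kappa^+$ with $A_\zeta\subseteq\mathbb D_{\beta_\zeta}$. Recursively
choose $r_\zeta\in\mathbb D_{\beta_\zeta}$ extending both a member of
$A_\zeta$ and
\[
m_{\beta_\zeta}\cup\bigcup_{\xi<\zeta}r_\xi .
\]
The displayed set is a condition, because $r_\xi\in\mathbb
D_{\beta_\xi}$ extends $m_{\beta_\zeta}\rest j(\beta_\xi)$ and $M^*$
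is closed under $\kappa$-sequences. The conditions $r_\zeta$ generate
a filter which is generic over $M^*$ and contains $j[g']$. So $j$
lifts to $V'$ within $V'$, and $\kappa$ is measurable there.

Now work in $V'$, and let $k:V'\to M'$ be the ultrapower by a measure
on $\kappa$. List $\RO(\bQ)$ as $\langle
b_\zeta:\zeta<\kappa^+\rangle$. By Observation \ref{O:closed} in $M'$,
and since $M'$ is closed under $\kappa$-sequences, there is a
descending sequence $\langle q_\zeta:\zeta<\kappa^+\rangle$ in
$k(\bQ)$ with $\max q_0>\kappa$ and $q_\zeta\in k(b_\zeta)\cup
k(-b_\zeta)$. Let $\U$ consist of those $b\in\RO(\bQ)$ for which
$q_\zeta\in k(b)$ for all large enough $\zeta$. Then $\U$ is an
ultrafilter. It is $(<\kappa)$-complete because $\kappa^+$ is regular
and $k$ commutes with intersections of fewer than $\kappa$ sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:model}] Lemma \ref{L:A} gives
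(A) and the absence of measurable cardinals. Lemma \ref{L:B} gives
(B), and (C) follows from Observation \ref{O:closed} and Lemma
\ref{L:C}.
\end{proof}

\section{Consistency of square compactness without measurability}
\label{S:main}

We can now put the pieces together.

\begin{thm}\label{main} If ZFC is consistent with the existence of a
supercompact cardinal, then it is consistent with the conjunction of
the following statements:
\begin{enumerate}[{\rm (1)}]
\item There is no measurable cardinal.
\item There is an inaccessible cardinal $\kappa$, with
$2^\kappa=\kappa^{++}$, such that every product of fewer than
$2^\kappa$ many $(<\kappa)$-compact spaces is $(<\kappa)$-compact. In
particular, $\kappa$ is square compact.
\end{enumerate}
\end{thm}

\begin{proof} By Menas \cite{Menas} we may start from a model of GCH
with a supercompact cardinal $\kappa$. Cutting off the universe at the
first inaccessible above $\kappa$, if there is one, we obtain the
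hypotheses of Theorem \ref{T:model}. The model $V[G][g]$ given by that
theorem satisfies (1). It satisfies (2) by Theorem \ref{T:product},
applied over $V[G]$.
\end{proof}

\begin{rem} In the presence of (1), the number of factors in (2)
cannot be raised to $2^\kappa$. Indeed, (1) implies that all uniform
ultrafilters on $\kappa$ are $\omega$-regular. In the product of
$2^\kappa$ copies of the discrete space $\omega$, the covers given by
$O^\alpha_n=\{x:x(\alpha)=n\}$ violate the conclusion of Theorem
\ref{T:menger}, so this product is not $(<\kappa)$-compact.
\end{rem}

Together with Observation \ref{O:meas}, Theorem \ref{main} answers
\cite[Problem 3.8]{BD}.

\begin{cor} It is consistent, relative to a supercompact cardinal,
that an inaccessible $\kappa$ is $\lambda$-square compact for every
$\lambda$, but has the $\lambda$-filter extension property for no
$\lambda\ge 2^\kappa$.
\end{cor}

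The {\em Lindel\"of degree} $L(X)$ is the least infinite $\nu$ such
that $X$ is $(<\nu^+)$-compact. An uncountable $\nu$ is {\em
$\omega_1$-strongly compact} if every $(<\nu)$-complete filter extends
to a countably complete ultrafilter. This implies that there is a
measurable cardinal $\le\nu$. Usuba \cite{U1} proved that the
following holds in any extension by one Cohen real, and asked whether
it is provable in ZFC:
\begin{itemize}
\item[$(*)$] An uncountable cardinal $\nu$ is $\omega_1$-strongly
compact if and only if $L(X^2)\le\nu$ for every regular Hausdorff
Lindel\"of space $X$.
\end{itemize}
Note that under $(*)$ every uncountable square compact cardinal is
$\omega_1$-strongly compact.

\begin{cor}\label{C:cohen} Assume the consistency of a supercompact
cardinal.
\begin{enumerate}[{\rm (1)}]
\item The statement $(*)$ is independent of ZFC.
\item It is consistent that there is an uncountable square compact
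cardinal, and that there is none after adding one Cohen real.
\item The statement ``every uncountable square compact cardinal is
strongly compact'' is independent of ZFC together with the existence
of an uncountable square compact cardinal.
\end{enumerate}
\end{cor}

\begin{proof} In the model of Theorem \ref{main} we have
$L(X^2)\le\kappa$ for all Lindel\"of $X$, while no cardinal is
$\omega_1$-strongly compact. With Usuba's theorem this gives (1). Add
a Cohen real to that model. By the L\'evy--Solovay theorem there is
still no measurable cardinal, and now $(*)$ holds, which gives (2).

The statement in (3) fails in the model of Theorem \ref{main}. For the
other direction, take Magidor's model \cite{Mag} in which the first
measurable cardinal $\kappa$ is strongly compact, cut it off so that
there is no inaccessible above $\kappa$, and add a Cohen real. Then
$\kappa$ is still the first measurable and still strongly compact,
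hence square compact. Any uncountable square compact $\nu$ is weakly
compact by \cite{HJ}, so $\nu\le\kappa$, and $(*)$ gives
$\nu\ge\kappa$.
\end{proof}

Our construction begins with a supercompact cardinal, and the failure
of GCH at $\kappa$ is used both in Theorem \ref{T:regular} and in
Theorem \ref{T:product}. This leaves two questions.

\begin{prob} Is the existence of an uncountable square compact
cardinal equiconsistent with that of a strongly compact cardinal?
\end{prob}

\begin{prob} Does GCH imply that every uncountable square compact
cardinal is strongly compact?
\end{prob}

\end{document}
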